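\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{re}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}
\def\R{\mathbb{R}}
\def\S{\mathbb{S}}
\def\H{\mathbb{H}}

\title{Hyperbolic groups and asymptotic upper curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An action of a hyperbolic group on a Gromov hyperbolic space with quasi-convex orbits has an entropy $h$ and an asymptotic upper curvature $K_u$. If the limit set has topological dimension $n\geq1$, then $K_u\geq -h^2/n^2$. We prove that equality forces the group to act geometrically on real hyperbolic $(n+1)$-space, and that for $n\geq 2$ the two orbit metrics then agree up to scaling and a bounded error. Kinneberg proved this when the limit set is a sphere and the infimum defining $K_u$ is attained, and asked whether the first assumption is needed. We remove both. We also prove the corresponding theorem for cocompact lattices in all rank one symmetric spaces.
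\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\noindent
A group $\Gamma$ acts \emph{quasi-convexly} on a proper geodesic Gromov hyperbolic space $(X,d)$ if it acts properly discontinuously by isometries and the orbit $\Gamma o$ of a point $o\in X$ is quasi-convex. The action is \emph{geometric} if, in addition, $X/\Gamma$ is compact. The groups with such actions are the hyperbolic groups. The \emph{limit set} $Z\subseteq\partial_\infty X$ is the set of accumulation points of $\Gamma o$, and the \emph{entropy} of the action is
\[
h(\Gamma,X)=\limsup_{R\to\infty}\frac1R\log\#\{g\in\Gamma: d(o,go)\leq R\}.
\]
We call two actions of $\Gamma$, on $(X,d)$ and on $(X_0,d_0)$, \emph{roughly similar} if there are $\lambda>0$, $o\in X$ and $o_0\in X_0$ with
\[
\sup_{g\in\Gamma}\,|\lambda\, d(o,go)-d_0(o_0,go_0)|<\infty .
\]

Entropy rigidity theorems single out symmetric spaces as the spaces of least entropy under an upper curvature bound. Hamenst\"adt \cite{Ham} proved such a theorem for Riemannian metrics on negatively curved locally symmetric manifolds, and Bourdon \cite{Bou} extended it to actions of their fundamental groups on CAT$(-1)$ spaces. Bonk and Kleiner \cite{BK02} found a version in which the group is not known in advance. They showed that if $X$ is CAT$(-1)$ and the entropy equals the topological dimension $n\geq2$ of $Z$, then $\Gamma$ acts cocompactly on a copy of real hyperbolic space $\H^{n+1}$ inside $X$.

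The CAT$(-1)$ condition does not survive a bounded change of the metric. Bonk and Foertsch \cite{BF} introduced a substitute that does. It is stated in terms of the Gromov product
\[
(x,y)_o=\tfrac12\,[d(o,x)+d(o,y)-d(x,y)].
\]
For $\kappa\in[-\infty,0)$, a metric space $Y$ is an \emph{AC$_u(\kappa)$-space} if there are $o\in Y$ and $c\geq0$ such that all points $x_0,\dots,x_m\in Y$, $m\geq1$, satisfy
\[
(x_0,x_m)_o\geq\min_{1\leq i\leq m}(x_{i-1},x_i)_o-\frac{\log m}{\sqrt{-\kappa}}-c.
\]
The infimum $K_u(Y)$ of these $\kappa$ is the \emph{asymptotic upper curvature} of $Y$. For a quasi-convex action we put $K_u(\Gamma,X)=K_u(\Gamma o)$. This number is at most $K_u(X)$, and it equals $K_u(X)$ for a geometric action.

Yin \cite{Yin1} used this invariant to prove an entropy rigidity theorem for expanding Thurston maps $f$ of the $2$-sphere. She associated with $f$ a Gromov hyperbolic graph of tiles and showed that its asymptotic upper curvature is at least $-\frac14\log^2(\deg f)$. If $f$ has no periodic critical points, the graph is an AC$_u$-space with this extremal constant exactly when $f$ is conjugate to a Latt\`es map. Her idea is that a curvature bound forces chains of small tiles across the sphere to be long, while the entropy limits the number of tiles available. In the extremal case the two estimates match, and one obtains a visual metric with the largest possible expansion factor \cite{Yin2}.

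For groups, the closest earlier result is due to Kinneberg \cite[Theorem~1.8]{Kin}. He considered quasi-convex actions satisfying AC$_u(-1)$ whose limit set is homeomorphic to $\S^n$, $n\geq2$. He showed that the entropy is at least $n$, and that in the case of equality the orbits are roughly isometric to $\H^{n+1}$. He observed that it is enough for $Z$ to contain an open subset homeomorphic to $\R^n$. He left open whether it is enough for $Z$ to have topological dimension $n$, as it is in the theorem of Bonk and Kleiner.

We answer this question affirmatively, in the following stronger form (see Theorem~\ref{main}).

\begin{thm}\label{intro1}
Let $\Gamma$ act quasi-convexly on $X$, and suppose that the limit set has topological dimension $n\geq1$. Then
\[
K_u(\Gamma,X)\geq-\frac{h(\Gamma,X)^2}{n^2}.
\]
For $n\geq2$, equality holds if and only if the action is roughly similar to a geometric action of $\Gamma$ on $\H^{n+1}$. For $n=1$, equality holds if and only if $\Gamma$ has a geometric action on $\H^2$.
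\end{thm}

The inequality follows at once from known results, and the content of the theorem is the case of equality. Nothing is assumed about $Z$ except its dimension; it need not even be connected. Nor do we assume that the orbits satisfy AC$_u(\kappa)$ for the extremal value $\kappa=K_u(\Gamma,X)$. This is part of the conclusion. We therefore get a definite gap in all other cases.

\begin{cor}\label{intro2}
In the setting of Theorem~\ref{intro1}, suppose that $\Gamma$ has no geometric action on $\H^{n+1}$. Then there is $\epsilon>0$ such that every visual metric on $Z$ has Hausdorff dimension at least $n+\epsilon$.
\end{cor}

The number $\epsilon$ has to depend on the action. In an example of Pansu (see \cite[Section~6]{BK05}), two hyperbolic surfaces are glued along a closed geodesic, and the Hausdorff dimension of the boundary tends to $1$ as that geodesic is pinched. So the corollary is not a statement about conformal dimension.

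The same method gives the theorem of Hamenst\"adt and Bourdon with asymptotic upper curvature in place of curvature (see Theorem~\ref{loewner}). We know of no earlier result of this kind for the complex, quaternionic or octonionic hyperbolic spaces.

\begin{thm}\label{intro3}
Let $\Gamma$ act geometrically on a rank one symmetric space $X_0$ of noncompact type and dimension at least $3$, scaled to have maximal sectional curvature $-1$. Then every quasi-convex action of $\Gamma$ on a space $X$ satisfies
\[
K_u(\Gamma,X)\geq-\frac{h(\Gamma,X)^2}{h(\Gamma,X_0)^2},
\]
with equality if and only if the two actions are roughly similar.
\end{thm}

The proof of Theorem~\ref{intro1} resembles Yin's in outline: we compare chains with volume in order to produce a visual metric with the extremal expansion factor. The only candidate, up to bounded factors, is a function $\rho$ on $Z\times Z$ for which the triangle inequality is not known. The arguments of Yin and Kinneberg start from a sharp lower bound for the length of chains and work inside a topological square or cube. We have neither.

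Instead, we show that some pair of points cannot be joined by arbitrarily short chains once a suitable point is removed from $Z$. This gives one nonconstant $\rho$-Lipschitz function (Proposition~\ref{function}). We then cut $Z$ along level sets of its $\Gamma$-translates and obtain a Lipschitz map to $\R^n$ whose image has positive measure (Proposition~\ref{slicing}). A count of balls along a chain shows that such a map exists only if $\rho$ is comparable to a metric (Proposition~\ref{metric}). At that point the theorem of Bonk and Kleiner applies.

Some of the tools are borrowed. Slicing by level sets goes back to Szpilrajn's comparison of topological and Hausdorff dimension \cite[Chapter~VII]{HW}. The count of balls is a form of the blow-up argument for Lipschitz maps of David and Semmes \cite{DS}, which is also used in \cite{BK02}. The use of the group to spread a property from one small ball to the whole boundary is modeled on \cite{BK02,BK05}.

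Yin presented her theorem as an entry in the Sullivan dictionary between iterated maps and groups. Table~\ref{dict} shows how Theorem~\ref{intro1} fits there. The two columns differ in one respect. For maps, one must assume that the extremal curvature bound is attained. Indeed, a Latt\`es-type map induced by a $2\times2$ Jordan block has extremal asymptotic upper curvature but is not conjugate to a Latt\`es map (compare \cite[Chapter~16]{BM}). Such a map preserves a foliation and carries the Lipschitz function transverse to that foliation to a multiple of itself. A group produces enough independent translates to exclude this behavior.

\begin{table}[ht]\footnotesize
\begin{tabular}{|c|c|}
\hline
{\bf Expanding Thurston maps}&{\bf Hyperbolic groups}\\ \hline
Tile graph&Orbit $\Gamma o$\\ \hline
Sphere, of dimension $2$&Limit set, of dimension $n$\\ \hline
Entropy $\log(\deg f)$&Entropy $h$\\ \hline
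$K_u\geq-\frac14\log^2(\deg f)$&$K_u\geq-h^2/n^2$\\ \hline
Latt\`es maps&Geometric actions on $\H^{n+1}$\\ \hline
\end{tabular}
\vspace{.3cm}
\caption{Entropy rigidity for maps and for groups}\label{dict}
\end{table}

\section{Gromov Hyperbolic Spaces and Group Actions}
\noindent
This section collects the known results that we use. General references are \cite{BS} for Gromov hyperbolic spaces, \cite{Hei} for analysis on metric spaces and \cite{HW} for dimension theory. We write $A\lesssim B$ if $A\leq CB$ with a constant $C$ independent of the variables under discussion. We write $A\asymp B$, and call $A$ and $B$ \emph{comparable}, if $A\lesssim B\lesssim A$. Topological dimension is denoted by $\dim$.

Let $\Gamma$ act quasi-convexly on $X$ with infinite limit set $Z$. Then $\Gamma$ is countable, $h(\Gamma,X)$ is positive and finite, $Z$ is compact and perfect, and every orbit in $Z$ is dense. The action on triples of distinct points of $Z$ is properly discontinuous and cocompact. The geodesic rays from $o$ to points of $Z$ stay within a fixed distance of $\Gamma o$.

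The Gromov product extends to $X\cup\partial_\infty X$, and the usual identities continue to hold up to bounded errors. A metric $\sigma$ on $Z$ is \emph{visual}, with \emph{expansion factor} $\Lambda>1$, if $\sigma(y,z)\asymp\Lambda^{-(y,z)_o}$. Visual metrics exist for all $\Lambda$ close to $1$. If $\Gamma$ acts quasi-convexly on two spaces, the two limit sets are identified by an equivariant homeomorphism, which is quasisymmetric with respect to visual metrics.

The next statement is \cite[Theorem~1.5]{BF}, applied to the orbit $\Gamma o$. The orbit is a visual Gromov hyperbolic space with boundary $Z$.

\begin{thm}[Bonk--Foertsch]\label{bf}
If $\Gamma o$ is an AC$_u(\kappa)$-space and $1<\Lambda<e^{\sqrt{-\kappa}}$, then $Z$ has a visual metric with expansion factor $\Lambda$. If $Z$ has a visual metric with expansion factor $\Lambda$, then $\Gamma o$ is an AC$_u(-\log^2\Lambda)$-space.
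\end{thm}

A compact metric space is \emph{Ahlfors $Q$-regular} if it carries a Borel measure that gives mass comparable to $r^Q$ to each ball of radius $r$, for $r$ up to the diameter. Its Hausdorff dimension is then $Q$.

\begin{thm}[Coornaert \cite{Coo}]\label{coo}
Every visual metric on $Z$ with expansion factor $\Lambda$ is Ahlfors regular of dimension $h(\Gamma,X)/\log\Lambda$.
\end{thm}

Together these theorems give
\begin{equation}\label{infdim}
\frac{h(\Gamma,X)}{\sqrt{-K_u(\Gamma,X)}}=\inf\{\dim_H(Z,\sigma):\sigma\text{ is a visual metric}\},
\end{equation}
where the left side is $0$ if $K_u(\Gamma,X)=-\infty$.

We use the following rigidity theorem \cite[Theorem~1.1]{BK02}.

\begin{thm}[Bonk--Kleiner]\label{bk}
Let $n\geq1$, and let $Z$ be a compact Ahlfors $n$-regular metric space of topological dimension $n$. Then every uniformly quasi-M\"obius action on $Z$ that is cocompact on triples of distinct points is quasisymmetrically conjugate to an action on $\S^n$ by M\"obius transformations.
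\end{thm}

We need two facts from dimension theory. The topological dimension of a separable metric space is at most its Hausdorff dimension \cite[Chapter~VII]{HW}. A compact metric space of finite dimension $m\geq1$ contains a \emph{Cantor $m$-manifold}, that is, a compact set $C$ of dimension $m$ that is not separated by any closed subset of dimension at most $m-2$ \cite[Theorem~VI~8]{HW}.

The last lemma of this section is standard. For a function $\rho$ on $Z\times Z$, the \emph{cross-ratio} of four distinct points is
\[
\frac{\rho(y_1,y_3)\,\rho(y_2,y_4)}{\rho(y_1,y_4)\,\rho(y_2,y_3)}.
\]
We write $\Lip_\rho(g)$ for the supremum of $\rho(gy,gz)/\rho(y,z)$ over $y\neq z$.

\begin{lem}\label{action}
Let $a>0$ and $\rho(y,z)\asymp e^{-a(y,z)_o}$. Then for all $g\in\Gamma$ and $y,z\in Z$, with $w=g^{-1}o$,
\begin{equation}\label{derivative}
\rho(gy,gz)\asymp\rho(y,z)\exp\big(a[(y,w)_o+(z,w)_o-d(o,w)]\big).
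\end{equation}
The elements of $\Gamma$ change cross-ratios by uniformly bounded factors, and $\Lip_\rho(g)\asymp e^{a\,d(o,go)}$.
\end{lem}

\begin{proof}
Formula \eqref{derivative} follows from
\[
(gy,gz)_o=(y,z)_w=(y,z)_o+d(o,w)-(y,w)_o-(z,w)_o+O(1).
\]
The exponential factors cancel in a cross-ratio. Since $(y,w)_o\leq d(o,w)$, we also get $\Lip_\rho(g)\lesssim e^{a\,d(o,w)}$.

For the lower bound, fix $\xi_1\neq\xi_2$ in $Z$. The product $(g^{-1}\xi_1,g^{-1}\xi_2)_w$ does not depend on $g$. By hyperbolicity, one of the two points $y=g^{-1}\xi_i$ has $(y,o)_w=O(1)$, and so $(y,w)_o=d(o,w)+O(1)$. The same then holds for every $z\in Z$ close enough to $y$. Now apply \eqref{derivative} to such a point $z\neq y$.
\end{proof}

\section{The Critical Gauge}\label{sec:gauge}
\noindent
In this section we define the candidate $\rho$ for an extremal visual metric. We construct a nonconstant Lipschitz function for it, and show that the translates of this function isolate all points outside a set of smaller dimension.

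Assume that $K_u(\Gamma,X)>-\infty$, and put
\[
a=\sqrt{-K_u(\Gamma,X)},\qquad Q=h(\Gamma,X)/a.
\]
By Theorem~\ref{bf}, there is a visual metric on $Z$ with expansion factor $e^{a/2}$. We scale it to have diameter $1$ and call its square $\rho$ the \emph{critical gauge}. Thus $\rho$ is continuous, $\rho(y,z)\asymp e^{-a(y,z)_o}$, and
\begin{equation}\label{quasi}
\rho(x,z)\leq2\rho(x,y)+2\rho(y,z).
\end{equation}
Unless we say otherwise, balls $B(x,r)=\{y:\rho(x,y)<r\}$, diameters, Lipschitz conditions and Hausdorff dimension refer to $\rho$. By Theorems~\ref{bf} and~\ref{coo}, the gauge has the following properties.
\begin{enumerate}
\item[(G1)] For each $s\in(0,1)$, the function $\rho^s$ is comparable to a metric.
\item[(G2)] There is a measure $\mu$ on $Z$ with $\mu(B(x,r))\asymp r^Q$ for $0<r\leq1$.
\end{enumerate}
Letting $s\to1$ in (G1), we see that
\begin{equation}\label{szpilrajn}
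\dim A\leq\dim_HA\quad\text{for all }A\subseteq Z.
\end{equation}

A \emph{chain} is a finite sequence $y_0,\dots,y_m$ in $Z$, and its \emph{length} is $\sum_i\rho(y_{i-1},y_i)$. For $p\in Z$ and $y,z\neq p$ we write
\[
\rho_p(y,z)=\frac{\rho(y,z)}{\rho(y,p)\,\rho(z,p)}.
\]
The next lemma describes group elements that shrink most of $Z$ into a given small ball.

\begin{lem}\label{zoom}
There is a constant $L\geq1$ such that for every $x\in Z$ and $0<r\leq1$ there are $\phi\in\Gamma$ and $p\in Z$ with the following properties.
\begin{enumerate}
\item $\rho(\phi y,\phi z)\geq r\rho(y,z)/L$ for all $y,z\in Z$.
\item $\rho(x,\phi y)\leq Lr/\rho(y,p)$ and $\rho(\phi y,\phi z)\leq Lr\rho_p(y,z)$ for all $y,z\neq p$.
\item If $\rho(x,x')=r$, then $\rho(\phi^{-1}x,\phi^{-1}x')\geq1/L$. If moreover $r\leq1/16$, then $\rho(\phi^{-1}x,p)\geq1/L$ and $\rho(\phi^{-1}x',p)\geq1/L$.
\end{enumerate}
\end{lem}

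\begin{proof}
Put $t=a^{-1}\log(1/r)$. Choose $g\in\Gamma$ so that $w=g^{-1}o$ is within a fixed distance of the point at distance $t$ from $o$ on a ray from $o$ to $x$. Then $(y,w)_o=\min\{t,(x,y)_o\}+O(1)$ for $y\in Z$, and \eqref{derivative} becomes
\begin{equation}\label{elevator}
\rho(gy,gz)\asymp\frac{r\,\rho(y,z)}{(r+\rho(x,y))(r+\rho(x,z))}.
\end{equation}
By \eqref{quasi}, there is $x^*\in Z$ with $\rho(x,x^*)\geq1/4$. Let $\phi=g^{-1}$ and $p=gx^*$.

Property (1) is immediate from \eqref{elevator}. Applying \eqref{elevator} to the pair $\phi y,x^*$ gives
\[
r+\rho(x,\phi y)\lesssim r/\rho(y,p).
\]
This is the first part of (2). Inserting it in \eqref{elevator} for the pair $\phi y,\phi z$ gives the second part. The first part of (3) is \eqref{elevator} for the pair $x,x'$. If $r\leq1/16$, then $\rho(x',x^*)\geq1/16$ by \eqref{quasi}. The rest of (3) is then \eqref{elevator} for the pairs $x,x^*$ and $x',x^*$.
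\end{proof}

\begin{pro}\label{function}
There are a point $p_0\in Z$ and a nonconstant function $u\colon Z\setminus\{p_0\}\to\R$ that is Lipschitz on each compact subset of $Z\setminus\{p_0\}$.
\end{pro}

\begin{proof}
For $p\in Z$ and $y,z\neq p$, let $\delta_p(y,z)$ be the infimum of $\sum_i\rho_p(y_{i-1},y_i)$ over all chains from $y$ to $z$ in $Z\setminus\{p\}$. This is a pseudometric, and $\delta_p\leq\rho_p$. If $\delta_p(y,z)>0$ for some $p,y,z$, we can take $p_0=p$ and $u=\delta_p(y,\cdot)$. So suppose that every $\delta_p$ vanishes identically.

Consider the compact set
\[
T=\{(p,y,z)\in Z^3:\rho(y,p)\geq1/L,\ \rho(z,p)\geq1/L\}.
\]
For each $(p,y,z)\in T$ there is a chain $y=y_0,\dots,y_m=z$ in $Z\setminus\{p\}$, with $m\geq1$, such that
\begin{equation}\label{cheap}
\sum_{i=1}^m\rho_p(y_{i-1},y_i)<\frac1{4L}.
\end{equation}
This strict inequality persists when $p$, $y_0$ and $y_m$ are moved slightly and the other points are kept fixed. By compactness, there is $m_0$ such that every triple in $T$ has a chain satisfying \eqref{cheap} with $m\leq m_0$. Choose $s<1$ so close to $1$ that $m_0^{1-s}4^{-s}\leq1/2$.

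Let $x,x'\in Z$ with $0<r=\rho(x,x')\leq1/16$, and take $\phi$ and $p$ from Lemma~\ref{zoom}. By part (3), the triple $(p,\phi^{-1}x,\phi^{-1}x')$ lies in $T$. Apply $\phi$ to its chain. By part (2), we get a chain $x=x_0,\dots,x_m=x'$ with $m\leq m_0$ and length less than $r/4$. H\"older's inequality gives
\[
\sum_{i=1}^m\rho(x_{i-1},x_i)^s\leq m_0^{1-s}(r/4)^s\leq\tfrac12\,\rho(x,x')^s.
\]
Each step of this chain has size at most $1/16$, so the construction can be applied to each nontrivial step in turn. After $k$ rounds we have a chain from $x$ to $x'$ for which the sum of the $s$-th powers of the steps is at most $2^{-k}\rho(x,x')^s$. For large $k$ this contradicts (G1).
\end{proof}

We fix such a function $u$. After an affine change and a truncation, we may assume that $0\leq u\leq1$ and that
\[
u=0\text{ on }U_0,\qquad u=1\text{ on }U_1,
\]
where $U_0,U_1\subseteq Z\setminus\{p_0\}$ are nonempty open sets with disjoint closures. By Lemma~\ref{action}, each translate $u\circ g$, $g\in\Gamma$, is Lipschitz on compact subsets of $Z\setminus\{g^{-1}p_0\}$.

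\begin{lem}\label{generic}
There is a set $\Sigma\subseteq Z$ with $\dim_H\Sigma<Q$ and the following property. For every $z\in Z\setminus\Sigma$ and every finite set $E\subseteq Z\setminus\{z\}$, there is $g\in\Gamma$ with $gz\in U_1$ and $gE\subseteq U_0$.
\end{lem}

\begin{proof}
For $g\in\Gamma$ write $Z_g=Z\setminus g^{-1}U_0$, so that $g^{-1}U_1\subseteq Z_g$. We claim that there is $c\in(0,1)$ such that for all $x\in Z$ and $0<r\leq1$ we can find $g\in\Gamma$ and $x'\in Z$ with
\begin{equation}\label{hole}
B(x',cr)\subseteq g^{-1}U_1\subseteq Z_g\subseteq B(x,r).
\end{equation}
Since all orbits are dense, finitely many sets $\gamma_i^{-1}U_0$, $\gamma_i\in\Gamma$, cover $Z$. Choose $\tau\in(0,1)$ so that every ball of radius $\tau$ lies in one of them. Apply Lemma~\ref{zoom} at $x$ with radius $\tau r/(2L)$. By part (2), $\phi^{-1}$ maps $Z\setminus B(x,r)$ into $B(p,\tau)$. Hence $Z_g\subseteq B(x,r)$ for some $g=\gamma_i\phi^{-1}$. By part (1), $\Lip_\rho(g)\lesssim1/r$. As $U_1$ contains a fixed ball, $g^{-1}U_1$ contains a ball of radius $cr$. This proves the claim.

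For $\epsilon\in(0,1)$ let
\[
\Sigma_\epsilon=Z\setminus\bigcup\{g^{-1}U_1:\diam Z_g<\epsilon\},
\]
and let $\Sigma=\bigcup_{k\geq2}\Sigma_{1/k}$. Given $z\notin\Sigma$ and $E$, take $1/k$ smaller than all $\rho(z,y)$, $y\in E$. There is $g$ with $z\in g^{-1}U_1\subseteq Z_g$ and $\diam Z_g<1/k$. Then $E$ misses $Z_g$, which means that $gE\subseteq U_0$.

It remains to bound the dimension, and this is the usual estimate for porous sets. Let $N_r$ be the union of the balls $B(x,r)$, $x\in\Sigma_\epsilon$, and let $r<\epsilon/4$. Take a maximal set of points $x_i\in\Sigma_\epsilon$ with $\rho(x_i,x_j)\geq4r$ for $i\neq j$. By \eqref{quasi}, the balls $B(x_i,r)$ are disjoint, and the balls $B(x_i,10r)$ cover $N_r$. By \eqref{hole}, each $B(x_i,r)$ contains a ball $B(x_i',cr)$ that misses $\Sigma_\epsilon$. Then $B(x_i',cr/4)$ lies in $N_r\setminus N_{cr/4}$. So (G2) gives
\[
\mu(N_{cr/4})\leq(1-c_1)\,\mu(N_r)
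\]
with $c_1>0$ independent of $r$ and $\epsilon$. It follows that $\mu(N_r)\leq C_\epsilon r^\beta$, where $\beta\in(0,Q)$ does not depend on $\epsilon$. The number of points $x_i$ is thus at most $C_\epsilon' r^{\beta-Q}$, and the balls $B(x_i,4r)$ cover $\Sigma_\epsilon$. Hence $\dim_H\Sigma_\epsilon\leq Q-\beta$ for all $\epsilon$, and so $\dim_H\Sigma\leq Q-\beta$.
\end{proof}

\section{Topological Dimension and Lengths of Chains}
\noindent
We keep the notation of Section~\ref{sec:gauge}. Our aim here is to show that the critical gauge is comparable to a metric when $\dim Z=Q$.

We will use Eilenberg's inequality in the following form. Let $\alpha>1$ and $\dim_HE<\alpha$, and let $v\colon E\to\R$ be Lipschitz. Then
\begin{equation}\label{eilenberg}
\dim_H\big(v^{-1}(t)\big)\leq\alpha-1\quad\text{for almost every }t\in\R.
\end{equation}
Its proof does not use the triangle inequality. Cover $E$ by subsets $E_i$ with $\sum_i(\diam E_i)^\alpha$ as small as we like, and let $I_i$ be the smallest closed interval containing $v(E_i)$. Then
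\[
\int_\R\sum_{i:\,t\in I_i}(\diam E_i)^{\alpha-1}\,dt\lesssim\sum_i(\diam E_i)^\alpha,
\]
and \eqref{eilenberg} follows from Fatou's lemma.

For $g_1,\dots,g_k\in\Gamma$, the map $(u\circ g_1,\dots,u\circ g_k)$ is defined outside the finite set $\{g_1^{-1}p_0,\dots,g_k^{-1}p_0\}$. We omit these points when we form the image of a set. Images of compact sets are then $\sigma$-compact, and hence measurable.

\begin{pro}\label{slicing}
Let $k\geq1$, and let $A\subseteq Z$ be a compact set with $\dim A\geq k$ and $\dim_H(A\cap\Sigma)<k$. Then there are $g_1,\dots,g_k\in\Gamma$ such that the image of $A$ under $(u\circ g_1,\dots,u\circ g_k)$ has positive Lebesgue measure in $\R^k$.
\end{pro}

\begin{proof}
We use induction on $k$.

Let $k=1$. Since $\dim A\geq1$, some continuum in $A$ contains two distinct points $y,y'$. By Zorn's lemma there is a minimal continuum $C\subseteq A$ containing both. By \eqref{szpilrajn}, $\dim_HC\geq1$, so we can pick $z\in C\setminus(\Sigma\cup\{y,y'\})$. Lemma~\ref{generic} gives $g\in\Gamma$ such that $v=u\circ g$ satisfies $v(z)=1$ and $v(y)=v(y')=0$. Let $q=g^{-1}p_0$.

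Suppose that $v$ omits a value $t\in(0,1)$ on $C\setminus\{q\}$. Then $C\setminus\{q\}$ is the disjoint union of the nonempty relatively open sets $W_0=C\cap\{v<t\}$ and $W_1=C\cap\{v>t\}$. As $C$ is connected, $q$ lies in $C$ and $W_0\cup\{q\}$ is a continuum. This continuum contains $y$ and $y'$ but not $z$, contrary to the minimality of $C$. So the image of $A$ under $v$ contains $(0,1)$.

Now let $k\geq2$. Choose a Cantor $m$-manifold $C\subseteq A$, where $m=\dim A\geq k$. By \eqref{szpilrajn} there is $z\in C\setminus\Sigma$. Let $y$ be another point of $C$. Lemma~\ref{generic} gives $g\in\Gamma$ such that $v=u\circ g$ satisfies $v(z)=1$ and $v(y)=0$. Again let $q=g^{-1}p_0$. For $t\in(0,1)$, the compact set
\[
A_t=C\cap\big(\{v=t\}\cup\{q\}\big)
\]
separates $C$, and so $\dim A_t\geq k-1$.

Choose $\alpha$ with $\max\{1,\dim_H(A\cap\Sigma)\}<\alpha<k$. The set $(A\cap\Sigma)\setminus\{q\}$ is a countable union of sets on which $v$ is Lipschitz. By \eqref{eilenberg},
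\[
\dim_H(A_t\cap\Sigma)\leq\alpha-1<k-1
\]
for almost every $t\in(0,1)$. For each such $t$, the induction hypothesis gives a map $F'=(u\circ g_2,\dots,u\circ g_k)$ under which $A_t$ has an image of positive measure in $\R^{k-1}$. Removing the point $q$ from $A_t$ does not change this measure.

There are only countably many maps $F'$. So one of them works for a set of values $t$ of positive outer measure. By Fubini's theorem, the image of $A$ under $(v,F')$ has positive measure.
\end{proof}

We now compare the length of a chain with the volume that it occupies.

\begin{pro}\label{metric}
If $\dim Z=Q$, then $\rho$ is comparable to a metric on $Z$.
\end{pro}

\begin{proof}
Write $n=Q=\dim Z$. We will show that every chain $y_0,\dots,y_m$ satisfies
\begin{equation}\label{chain}
\rho(y_0,y_m)\lesssim\sum_{i=1}^m\rho(y_{i-1},y_i).
\end{equation}
The infimum of the lengths of chains between two points is then a metric comparable to $\rho$.

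Apply Lemma~\ref{zoom} with $x=y_0$ and $r=\rho(y_0,y_m)>0$. The map $\phi^{-1}$ multiplies the length of the chain by at most $L/r$, and it moves the endpoints to distance at least $1/L$ from each other. So it is enough to find a positive lower bound for the length of the chains with $\rho(y_0,y_m)\geq1/L$.

We first choose a good point of $Z$. By Lemma~\ref{generic} and Proposition~\ref{slicing} with $A=Z$ and $k=n$, there are a compact set $E\subseteq Z$ and a Lipschitz map $F\colon E\to\R^n$ whose image has positive measure. The maximal function of the finite measure $F_*(\mu|_E)$ is finite Lebesgue almost everywhere. So for some $M$, the set $G$ of points $w\in F(E)$ with
\begin{equation}\label{maximal}
\mu\big(\{y\in E:|F(y)-w|<t\}\big)\leq Mt^n\quad\text{for all }t>0
\end{equation}
has positive measure. The set $G$ is closed, so $A=F^{-1}(G)$ is compact. By (G2), a Lipschitz map sends a compact $\mu$-null set to a Lebesgue null set. Since $F(A)=G$, we have $\mu(A)>0$.

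Let $x$ be a density point of $A$. Choose $r_j\to0$, and let $\phi_j$ and $p_j$ be given by Lemma~\ref{zoom} for $x$ and $r_j$. After passing to a subsequence, we have $p_j\to p$.

Put $c=1/(16L)$. Let $y_0,\dots,y_m$ be a chain of length $\ell<c$ with $\rho(y_0,y_m)\geq16c$. In the rest of the proof, implicit constants depend neither on this chain nor on $j$. By \eqref{quasi}, after reversing the chain if necessary, we have $\rho(y_0,p)\geq4c$. Let $k$ be the largest index such that $y_0,\dots,y_k$ all lie in $B(y_0,c)$. Then $1\leq k<m$, and $\rho(y_i,p)\geq c$ for $i\leq k$.

Since $\sqrt\rho$ is a metric, the numbers $\sqrt{\rho(y_0,y_i)}$ change by at most $\sqrt\ell$ at each step. They start at $0$ and first reach or pass $\sqrt c$ at $i=k+1$. So each interval $[2\nu\sqrt\ell,(2\nu+1)\sqrt\ell]$, $\nu=0,1,\dots$, that lies below $\sqrt c$ contains one of them with $i\leq k$. This gives a set $I\subseteq\{0,\dots,k\}$ with
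\begin{equation}\label{many}
\#I\geq\tfrac12\big(\sqrt{c/\ell}-1\big)\quad\text{and}\quad\rho(y_i,y_{i'})\geq\ell\ \text{ for distinct }i,i'\in I.
\end{equation}

Let $j$ be large, and put $x_i=\phi_jy_i$ for $0\leq i\leq k$. We have $\rho(y_i,p_j)\geq c/2$, so Lemma~\ref{zoom} shows that
\[
\rho(x,x_i)\lesssim r_j,\qquad\sum_{i=1}^k\rho(x_{i-1},x_i)\lesssim\ell r_j .
\]
It also shows that the balls $B_i=B(x_i,\ell r_j/(4L))$, $i\in I$, are disjoint.

The numbers $k$ and $\ell$ do not depend on $j$, and $x$ is a density point of $A$. So for large $j$ we have $\mu(A\cap B_i)\gtrsim(\ell r_j)^n$ for $i\in I$, and there are points
\[
z_i\in A\cap B(x_i,\ell r_j/k),\qquad0\leq i\leq k.
\]
By \eqref{quasi}, the chain $z_0,\dots,z_k$ has length $\lesssim\ell r_j$. It lies in $A$, so the triangle inequality in $\R^n$ gives $|F(z_i)-F(z_0)|\lesssim\ell r_j$ for all $i\leq k$. For $i\in I$, every $y\in A\cap B_i$ has $\rho(y,z_i)\lesssim\ell r_j$, and therefore
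\[
|F(y)-F(z_0)|\lesssim\ell r_j .
\]
Since $F(z_0)\in G$, inequality \eqref{maximal} now gives
\[
\#I\cdot(\ell r_j)^n\lesssim\sum_{i\in I}\mu(A\cap B_i)\lesssim(\ell r_j)^n.
\]
So $\#I$ is bounded by a constant. By \eqref{many}, $\ell$ is bounded below, and \eqref{chain} follows.
\end{proof}

\section{Asymptotic Upper Curvature}
\noindent
In this section we prove the theorems of the introduction. We start with the case where a model action is given.

Let $(Z,\sigma)$ be Ahlfors $Q$-regular with measure $\mu_0$, where $Q>1$. The \emph{$Q$-modulus} of a family of curves is the infimum of $\int w^Q\,d\mu_0$ over all Borel functions $w\geq0$ whose integral along each rectifiable curve of the family is at least $1$. Modulus is countably subadditive, and the nonconstant curves through a given point form a family of modulus zero \cite[Chapter~7]{Hei}. We consider the following condition.
\begin{enumerate}
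\item[(L)] For any two disjoint nonempty open sets, the family of curves joining them has positive $Q$-modulus.
\end{enumerate}
By a theorem of Tyson \cite[Theorem~15.10]{Hei}, condition (L) implies that every quasisymmetric image of $(Z,\sigma)$ has Hausdorff dimension at least $Q$.

Condition (L) holds in Loewner spaces. In particular, let $\Gamma$ and $X_0$ be as in Theorem~\ref{intro3}. The visual metric on $\partial_\infty X_0$ with expansion factor $e$ is comparable to the standard Carnot--Carath\'eodory metric, which is the round metric in the real case. It is a Loewner metric of dimension $Q=h(\Gamma,X_0)\geq2$ (see \cite{Bou,HK}). So Theorem~\ref{intro3} is a special case of the following result.

\begin{thm}\label{loewner}
Let $\Gamma$ act quasi-convexly on $X$ and on $X_0$. Suppose that the limit set in $\partial_\infty X_0$ has a visual metric $\sigma$ that is Ahlfors $Q$-regular, $Q>1$, and satisfies {\rm(L)}. Then
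\[
K_u(\Gamma,X)\geq-\frac{h(\Gamma,X)^2}{Q^2},
\]
with equality if and only if the two actions are roughly similar.
\end{thm}

\begin{proof}
We identify the two limit sets and call them $Z$. The inequality follows from \eqref{infdim} and Tyson's theorem. If the actions are roughly similar, then $\sigma$ is also a visual metric for the action on $X$, and \eqref{infdim} gives equality.

Conversely, suppose that equality holds. Then the critical gauge $\rho$ of the action on $X$ satisfies (G2) with this same exponent $Q$. The metrics $\sqrt\rho$ and $\sigma$ are quasisymmetrically equivalent. So the $\sigma$-ball $B_\sigma(y,\sigma(y,z))$ lies between two $\rho$-balls centered at $y$ with radii comparable to $\rho(y,z)$. Hence
\begin{equation}\label{measuremetric}
\rho(y,z)^Q\asymp\mu\big(B_\sigma(y,\sigma(y,z))\big).
\end{equation}

We first show that $\mu$ is not singular with respect to $\mu_0$. The argument is the length--volume method of Tyson \cite{Tys}, applied to the function $u$ from Section~\ref{sec:gauge}. For small $t>0$, let $\mathcal B_t$ be the family of $\sigma$-balls of radius $t$ centered at the points of a maximal $t$-separated set. These balls cover $Z$, and the tripled balls $3B$ have bounded overlap. Put
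\[
w_t=\sum_{B\in\mathcal B_t}t^{-1}\mu(3B)^{1/Q}\,\chi_{2B}.
\]
Then
\[
\int w_t^Q\,d\mu_0\lesssim1,\qquad\int w_t\,d\mu_0\lesssim\sum_{B\in\mathcal B_t}\mu(3B)^{1/Q}\mu_0(3B)^{1-1/Q}.
\]

Suppose that $\mu$ is singular. Given $\epsilon>0$, choose a compact set $E$ with $\mu_0(E)=0$ and $\mu(Z\setminus E)<\epsilon$. By H\"older's inequality, the balls for which $3B$ meets $E$ contribute $o(1)$ to the last sum as $t\to0$, and the other balls contribute $O(\epsilon^{1/Q})$. So $w_t\to0$ in $L^1(\mu_0)$, and hence weakly in $L^Q(\mu_0)$.

Let $K\subseteq Z\setminus\{p_0\}$ be compact, and let $\gamma$ be a $\sigma$-rectifiable curve in $K$ joining $U_0$ to $U_1$. If $4t$ is less than the $\sigma$-distance between $U_0$ and $U_1$, then $\gamma$ has length at least $t$ inside $2B$ for each $B\in\mathcal B_t$ that it meets. Since $u$ is $\rho$-Lipschitz on $K$, formula \eqref{measuremetric} gives
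\[
1\leq\sum_{B\cap\gamma\neq\emptyset}\diam u(B\cap K)\leq C_K\sum_{B\cap\gamma\neq\emptyset}\mu(3B)^{1/Q}\leq C_K\int_\gamma w_t\,ds.
\]
By Mazur's lemma, suitable convex combinations of these functions $w_t$ tend to $0$ in $L^Q(\mu_0)$. So the curves in $K$ joining $U_0$ to $U_1$ form a family of modulus zero. We exhaust $Z\setminus\{p_0\}$ by compact sets and add the curves through $p_0$. It follows that the family of all curves joining $U_0$ to $U_1$ has modulus zero, contrary to (L).

Thus $\mu$ is not singular. By Lebesgue's differentiation theorem, there are $x\in Z$ and $\theta\in(0,\infty)$ with
\begin{equation}\label{lebesgue}
|\mu-\theta\mu_0|\big(B_\sigma(x,t)\big)=o(t^Q)\quad\text{as }t\to0.
\end{equation}
Choose $r_j\to0$, and let $\phi_j$ and $p_j$ be given by Lemma~\ref{zoom} for $x$ and $r_j$. We may assume that $p_j\to p$.

Fix distinct points $y,z\neq p$. By Lemma~\ref{zoom}, $\phi_jy$ and $\phi_jz$ tend to $x$, and $\rho(\phi_jy,x)=O(\rho(\phi_jy,\phi_jz))$. By quasisymmetry, the same estimate holds for $\sigma$. So \eqref{measuremetric} and \eqref{lebesgue} give
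\[
\rho(\phi_jy,\phi_jz)\asymp\sigma(\phi_jy,\phi_jz)\quad\text{for all large }j,
\]
with constants that do not depend on $y$ and $z$. By Lemma~\ref{action}, the maps $\phi_j$ change the cross-ratios of $\rho$ and of $\sigma$ by bounded factors. Hence these two cross-ratios are comparable on all quadruples in $Z\setminus\{p\}$, and by continuity on all quadruples in $Z$.

This implies that $\lambda=\rho/\sigma$ is bounded above and below. Indeed, fix four distinct points of $Z$. For any $y\neq z$, two of them, say $b$ and $b'$, are at a definite distance from both $y$ and $z$. The comparison of cross-ratios gives
\[
\lambda(y,z)\,\lambda(b,b')\asymp\lambda(y,b')\,\lambda(b,z).
\]
By continuity and compactness, the three factors other than $\lambda(y,z)$ are comparable to $1$.

So $\rho\asymp\sigma$, and therefore $\Lip_\rho(g)\asymp\Lip_\sigma(g)$ for all $g\in\Gamma$. Let $e^{a_0}$ be the expansion factor of $\sigma$. Applying Lemma~\ref{action} to both actions, we get
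\[
a\,d(o,go)=a_0\,d_0(o_0,go_0)+O(1).
\]
Hence the actions are roughly similar.
\end{proof}

We can now prove Theorem~\ref{intro1}.

\begin{thm}\label{main}
Let $\Gamma$ act quasi-convexly on $X$, with limit set $Z$ of topological dimension $n\geq1$ and with entropy $h$. Then $K_u(\Gamma,X)\geq-h^2/n^2$, and the following conditions are equivalent.
\begin{enumerate}
\item $K_u(\Gamma,X)=-h^2/n^2$.
\item The orbit $\Gamma o$ is an AC$_u(-h^2/n^2)$-space.
\item $Z$ has a visual metric with expansion factor $e^{h/n}$.
\item $\Gamma$ has a geometric action on $\H^{n+1}$, which for $n\geq2$ is roughly similar to the action on $X$.
\end{enumerate}
\end{thm}

\begin{proof}
Every visual metric on $Z$ has Hausdorff dimension at least $n$, so the inequality follows from \eqref{infdim}. Condition (3) implies (2) by Theorem~\ref{bf}, and (2) implies (1) by the inequality.

Suppose that (1) holds. In the notation of Section~\ref{sec:gauge}, we have $a=h/n$ and $Q=n=\dim Z$. By Proposition~\ref{metric}, the critical gauge is comparable to a metric. This metric is visual with expansion factor $e^{h/n}$. It is Ahlfors $n$-regular by (G2), and the action of $\Gamma$ is uniformly quasi-M\"obius by Lemma~\ref{action}.

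By Theorem~\ref{bk}, the action on $Z$ is conjugate to an action on $\S^n$ by M\"obius transformations. The latter is properly discontinuous and cocompact on triples, so it extends to a geometric action on $\H^{n+1}$. If $n\geq2$, then Theorem~\ref{loewner}, with $X_0=\H^{n+1}$ and $Q=n$, shows that the two actions are roughly similar. So (4) holds.

Finally, suppose that (4) holds. If $n\geq2$, the round metric on $\S^n$ is a visual metric for the action on $X$. It has dimension $n$, so its expansion factor is $e^{h/n}$ by Theorem~\ref{coo}. This gives (3).

If $n=1$, identify $Z$ with the round circle. Take any visual metric for the action on $X$, and let $\mu$ be its Ahlfors regular measure. By quasisymmetry, $\mu$ is a doubling measure on the circle. As in \eqref{measuremetric}, Theorem~\ref{coo} gives
\[
e^{-h(y,z)_o}\asymp\mu\big(\{w\in\S^1:|w-y|<|y-z|\}\big).
\]
By the doubling property, the right side is comparable to the smaller of the $\mu$-measures of the two arcs joining $y$ to $z$. That quantity is a metric, and so (3) holds in this case too.
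\end{proof}

\begin{proof}[Proof of Corollary~\ref{intro2}]
Condition (4) of Theorem~\ref{main} fails, so $K_u(\Gamma,X)>-h^2/n^2$. By \eqref{infdim}, the infimum of the Hausdorff dimensions of the visual metrics is greater than $n$.
\end{proof}

\begin{re}
In the situation of Kinneberg's question, the action satisfies AC$_u(-1)$ and $h=\dim Z=n\geq2$. Then condition (2) of Theorem~\ref{main} holds. The two actions in (4) both have entropy $n$, so the scaling factor between them is $1$. Thus $Z$ is an $n$-sphere, and $\Gamma o$ is roughly isometric to $\H^{n+1}$ by a roughly equivariant map.
\end{re}

\end{document}
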